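\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crit}{cr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Hess}{H}

\title{\bf Asymptotic Likelihood Geometry of \\ Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the log-likelihood function of a determinantal point process on $n$ items has
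$\bigl((1+o(1))\,e^{3/2}\,2^{n-1}/n\bigr)^{\binom n2}$ complex critical points for generic data.
This evaluates asymptotically a formula of Friedman, Sturmfels and Zubkov, as well as the unknown
maximum likelihood degrees in it. The count extends to sparse data.
\end{abstract}

\section{Introduction}

A determinantal point process (DPP) on $[n]=\{1,\ldots,n\}$ is specified by a symmetric
$n\times n$ matrix $\Theta=(\theta_{ij})$. It draws a subset $I$ with probability
$\det(\Theta_I)/Z$, where $\Theta_I$ is the principal submatrix and $Z=\det(\Theta+\Id)$.
Given data $u=(u_I: I\subseteq[n])$ with sum $|u|$, one estimates $\Theta$ from the
log-likelihood function
\[
L_u \,=\, \sum_{I\subseteq[n]} u_I\log\det(\Theta_I)\,-\,|u|\log Z .
\]

Brunel, Moitra, Rigollet and Urschel \cite{BMRU} raised the problem of describing the critical
points of $L_u$. Friedman, Sturmfels and Zubkov \cite[Theorem 3.1]{FSZ} proved that, for generic
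$u$, the number of complex critical points is
\begin{equation}\label{eq:FSZ}
\crit_n \,=\, \sum_{\pi}\,\prod_{i=1}^{|\pi|} 2^{|\pi_i|-1}\mu_{|\pi_i|}.
\end{equation}
Here $\pi$ runs over the set partitions of $[n]$, and $\mu_r$ is the maximum likelihood degree
(ML degree) of the variety of principal minors of symmetric $r\times r$ matrices. The terms with
$|\pi|\ge2$ count block matrices, known as partial decouplings.

Formula (\ref{eq:FSZ}) leaves the size of $\crit_n$ open, because the $\mu_r$ are unknown.
One has $\mu_1=\mu_2=1$ and $\mu_3=13$, and the computations in \cite{FSZ} give $\mu_4\ge3526$
and $\mu_5\ge 29{,}500{,}000$. We shall prove that $\crit_n$ and $\mu_n$ are both of the form
\begin{equation}\label{eq:intro}
\left(\frac{e^{3/2}\,2^{n-1}}{n}\Bigl(1+O\Bigl(\frac{\log^5 n}{n}\Bigr)\Bigr)\right)^{\binom n2}.
\end{equation}

The general upper bound of Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS}, which treats
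the minors as generic polynomials, exceeds (\ref{eq:intro}) by a factor exponential in $n^2$.
Boege, Selover and Zubkov \cite{BSZ} bounded the number of real regions cut out by the principal
minors by $2^{O(n^3)}$. Friedman \cite{Fri} found the ML degree $(n-1)!/2$ for the smaller model
of projection DPPs of rank two. We know of no published lower bound for the growth of $\mu_n$.
The next example indicates why the lower bound is the harder half of (\ref{eq:intro}).

\begin{example}
For small $\delta$, the function $z_1+z_2+\delta\log(z_1z_2)$ has one critical point near the
crossing of the two axes. This suggests counting intersection points of the hypersurfaces
$\det(\Theta_I)=0$. However, three concurrent lines produce two critical points instead of three.
Tangencies also cause a loss, and already $\theta_{11}=0$ and $\theta_{11}\theta_{22}=\theta_{12}^2$
are tangent along their entire intersection. Losing a constant factor in each dimension would
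change the constant $e^{3/2}$.
\end{example}

Here is the plan of the paper. Section \ref{sec2} states the main theorem, which also covers data
supported on polynomially many subsets, and proves the upper bound. Section \ref{sec3} produces
critical points from intersection points. In Sections \ref{sec4} and \ref{sec5} we study the
hypersurfaces that pass near a random point of the Lagrangian Grassmannian. Their normals turn out
to be nearly orthogonal and evenly spread. Section \ref{sec6} deduces the lower bound.

\section{Counting Critical Points}\label{sec2}

Throughout, $N=\binom{n+1}2$ and $D=\binom n2$. Given $m\le 2^n$, let $\cI_0$ be a random family
that contains each subset of $[n]$ independently with probability $m/2^n$. Let $\cI$ be the union of
$\cI_0$ with all subsets of size at most two. We write $\crit(\cI)$ for the number of isolated
complex critical points of $L_u$, for generic $u$ with support $\cI$.

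\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, uniformly for $n^{C_0}\le m\le2^n$, with probability
$1-o(1)$ as $n\to\infty$,
\begin{equation}\label{eq:main}
\crit(\cI)\,=\,\Bigl(\frac{e^{3/2}\,m}{2n}\Bigr)^{\binom n2}\,e^{O(n\log^5n)} .
\end{equation}
For $m=2^n$ there is no randomness, and (\ref{eq:main}) holds for both $\crit_n$ and $\mu_n$.
Moreover, $\crit_n=(1+e^{-\Omega(n^2)})\,2^{n-1}\mu_n$, so almost no critical point is a partial
decoupling.
\end{theorem}

\begin{example}[$m=2^n$]
Taking logarithms gives three terms of an expansion:
\[
\log_2\mu_n\,=\,\tfrac12n^3-\tfrac12n^2\log_2n+\bigl(\tfrac34\log_2e-1\bigr)n^2+O(n\log^5n).
\]
\end{example}

The constant comes from the Lagrangian Grassmannian $X$. Its points are the $n$-dimensional
isotropic subspaces of $\CC^{2n}$ for the form $\Omega((a,b),(a',b'))=a\cdot b'-b\cdot a'$.
We identify $\Theta$ with its graph $\{(a,\Theta a)\}\in X$. The Pl\"ucker coordinates are then the
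minors of $\Theta$. The classical formula for the degree of $X$, combined with Stirling's formula, gives
\begin{equation}\label{eq:deg}
\frac{\deg X}{N!}\,=\,\prod_{i=1}^n\frac1{(2i-1)!!}\,=\,\Bigl(\frac{e^{3/2}}{2n}\Bigr)^{D}e^{O(n\log n)}.
\end{equation}

\begin{proposition}\label{prop:upper}
We have $\,\crit(\cI)\le\binom{|\cI|+D-1}{D}\deg X$.
\end{proposition}

\begin{proof}
The marginal kernel $K=\Theta(\Theta+\Id)^{-1}$ is another affine chart of $X$, and the probabilities
are $p_I=\pm\det(K-\Id_{[n]\setminus I})$, where $\Id_J$ is the diagonal indicator matrix of $J$.
Hence $p_I$ and all $\partial p_I/\partial K_{ij}$ are linear forms in the Pl\"ucker coordinates.
Rescaling row and column $i$ of $\Theta$ shows that a critical point satisfies
$|u|K_{ii}=\sum_{I\ni i}u_I$; compare \cite{BMRU}. The closure $X'$ of the affine space defined by these $n$
equations is a component of a linear section of $X$. Thus $\dim X'=D$ and $\deg X'\le\deg X$.

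Setting $\lambda_I=1/p_I$, each isolated critical point gives an isolated solution in
$X'\times\PP^{|\cI|-1}$ of the bilinear equations $\lambda_Ip_I=\lambda_Jp_J$ and
$\sum_Iu_I\lambda_I\,\partial p_I/\partial K_{ij}=0$. By B\'ezout's inequality, their number is at
most the degree $\binom{|\cI|+D-1}{D}\deg X'$ of the Segre product.
\end{proof}

Since $|\cI|=m(1+O(n^{-2}))$ with probability $1-o(1)$, this proves the upper bound in
(\ref{eq:main}), with the smaller error $e^{O(n\log n)}$.

\section{Vertices}\label{sec3}

Let $R\subset\CC^D$ be the variety of symmetric matrices $\rho$ with unit diagonal such that
$\det(\rho_I)\ne0$ for all $I\in\cI$. We use two standard facts. The first is the formula
of \cite{CHKS,Huh} for the ML degree, in the following form.

\smallskip\noindent
(F1) If $g_1,\ldots,g_r$ define a proper map $R\to(\CC^*)^r$, then a generic combination
$\sum a_i\log g_i$ has $|\chi(R)|$ critical points, counted with multiplicity.

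\smallskip\noindent
Indeed, by properness its differential has a nonzero residue along each boundary divisor of a
normal crossing compactification. So the zeros of this logarithmic form are finitely many points of
$R$, and their number is the top Chern number $(-1)^D\chi(R)$.
Nondegenerate critical points persist under perturbation, so no combination has more than
$|\chi(R)|$ of them. The second fact follows from the implicit function theorem.

\smallskip\noindent
(F2) If $z_0$ is a nondegenerate critical point of $g_0(z)$, and $z_0'$ is one of $g_1(z_0,\cdot)$,
then $g_0+\delta g_1$ has a nondegenerate critical point near $(z_0,z_0')$ for small $\delta\ne0$.

\begin{lemma}\label{lem:euler}
We have $\,\crit(\cI)\ge|\chi(R)|$.
\end{lemma}

\begin{proof}
We claim that $g=\sum_{I\in\cI}u_I\log\det(\rho_I)$ has only nondegenerate critical points for
generic $u$. Fix the set $T$ of nonzero off-diagonal positions of $\rho$. On this stratum the
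functions $\log(1-\rho_{ij}^2)$, $ij\in T$, are local coordinates. By Sard's theorem, the
restriction of $g$ has finitely many critical points, all nondegenerate. The coefficients $u_{ij}$
with $ij\notin T$ do not move these points, and they add $-2u_{ij}$ to the remaining diagonal entries
of the full Hessian. This proves the claim. By (F1), the function $g$ has $|\chi(R)|$ critical points.

Now write $\theta_{ij}=d_id_j\rho_{ij}$. The map $(d,\rho)\mapsto\Theta$ is a covering of degree
$2^n$. For fixed $\rho$ we have $Z=1+\sum\theta_{ii}+\text{higher terms}$. Hence, for small nonzero
$a_i$, the function $g_1=\sum a_i\log\theta_{ii}-\log Z$ has a nondegenerate critical point with
$\theta_{ii}\approx a_i$. This gives $2^n$ values of $d$. Finally, $g+\delta g_1$ is a log-likelihood
function for data supported on $\cI$, and (F2) applies.
\end{proof}

Let $\zeta$ be the list of the $N$ functions $\theta_{ii}$ and $\theta_{ij}^2/(\theta_{ii}\theta_{jj})$, $i<j$.
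Fix a sublist $\zeta_B$ of length $N-k$, where $k\ge1$, and fix $c\in\CC^B$.
A {\em vertex} over $(B,c)$ is a symmetric matrix $y$ such that:
\begin{itemize}
\item its principal minors of size one and two are nonzero, and $\zeta_B(y)=c$;
\item some $k$ minors indexed by $\cI$ vanish at $y$ and form, together with $\zeta_B$, a system of
local coordinates at $y$.
\end{itemize}
Consider all minors indexed by $\cI$ that vanish at $y$. Their nonzero differentials define a
matroid $M_y$. Let $b(y)$ be the absolute value of its M\"obius invariant. For any linear order on
$M_y$, this is the number of bases with no broken circuit. Equivalently, it counts the ordered bases
in which each $I_l$ is the least element of the flat $\cl(I_1,\ldots,I_l)$. Averaging over all
linear orders gives
\begin{equation}\label{eq:nbc}
b(y)\,=\sum_{\text{ordered bases}}\ \prod_{l}\frac1{|\cl(I_1,\ldots,I_l)|}.
\end{equation}

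\begin{proposition}\label{prop:vertex}
For generic $c$, the matroid $M_y$ has rank $k$ for every vertex $y$ over $(B,c)$, and
$\,\sum_y b(y)\le2^{|B|}\crit(\cI)$.
\end{proposition}

\begin{proof}
The $k$ chosen minors cut out a smooth germ of dimension $|B|$ at $y$. Since $c$ is generic, any minor
that vanishes at $y$ vanishes on this germ. So $M_y$ has rank $k$, and it is unchanged by restriction
to the fiber $\zeta_B=c$. Rescaling rows and columns preserves the germ and the off-diagonal
functions in $\zeta$. Therefore $\zeta_B$ contains all $\theta_{ii}$. After fixing square roots of
these, the vertices become points in at most $2^{|B|}$ affine spaces $\mathcal A\simeq\CC^k$. Each of
these is given by fixing $D-k$ entries $\rho_{ij}=s_{ij}$ at generic values. By Lemma \ref{lem:euler},
it suffices to show $\sum_{y\in\mathcal A}b(y)\le|\chi(R)|$.

Let $g=\sum a_{ij}\log(1-\rho_{ij})$, summed over the $k$ free entries, and set
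$g_1=g+\delta\sum_{I\in\cI} u_I\log\det(\rho_I)$. On $\mathcal A$, substitute $\rho=y+\delta z$.
As $\delta\to0$, the form $dg_1/\delta$ converges, away from the poles of the limit, to the differential of
\begin{equation}\label{eq:limit}
\ell(z)+\sum_{I\in\cI} u_I\log h_I(z).
\end{equation}
Here $h_I$ is the lowest Taylor term of $\det(\rho_I)|_{\mathcal A}$ at $y$, and $\ell=dg(y)$
is a generic linear form.

Suppose first that $u_I=0$ unless $h_I$ is linear. By Euler's relation, the critical points of
(\ref{eq:limit}) are those of $\sum u_I\log h_I$ on the hyperplane $\ell=-\sum u_I$. The complement
of the arrangement in this generic hyperplane has Euler characteristic $\pm b(y)$. By the theorem of
Orlik and Terao \cite{OT}, generic exponents therefore give $b(y)$ critical points. The critical equations express
$\ell$ as a rational function of $z$. So, for generic $\ell$, these points are nondegenerate and avoid
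the zeros of all other $h_I$. It follows that (\ref{eq:limit}) has at least $b(y)$ nondegenerate
critical points for generic $(a,u)$, now with all $u_I$ allowed. One choice works for all $y$.
Thus $g_1|_{\mathcal A}$ has at least $\sum_y b(y)$ nondegenerate critical points for small $\delta$.

Finally, let $g_0=\sum\,[(1+s_{ij})\log(1+\rho_{ij})+(1-s_{ij})\log(1-\rho_{ij})]$, summed over the
fixed entries. It has a nondegenerate critical point at $s$. Apply (F2) to $g_0$ and $g_1$, and then apply
(F1) to the units $1\pm\rho_{ij}$ and $\det(\rho_I)$ on $R$.
\end{proof}

\section{Principal Angles}\label{sec4}

We recall the geometry of $X$ as the compact symmetric space ${\rm Sp}(n)/{\rm U}(n)$; see \cite{Hel}.
Let $\Lambda_I\in X$ be the coordinate subspace on which $b_i=0$ for $i\in I$ and $a_i=0$ for $i\notin I$.
The minor $\det(\Theta_I)$ defines the hypersurface $H_I=\{\Lambda:\Lambda\cap\Lambda_I\ne0\}$.

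Each $\Lambda\in X$ is the center of a chart whose points are graphs over $\Lambda$, given by
symmetric bilinear forms $Y$ on $\Lambda$. The invariant K\"ahler metric has potential
$\log\det(\Id+YY^*)$, so it is the Frobenius norm $\|Y\|_F$ at the center. The total volume is
$\pi^N\deg X/N!$. From now on, $\Lambda$ is a uniformly random point of $X$, independent of $\cI$.

Let $\phi_1\le\cdots\le\phi_n$ be the principal angles between $\Lambda$ and $\Lambda_I$, and put
$x_i=x_i^I=\sin^2\phi_i$. These have density proportional to $\prod_{i<j}|x_i-x_j|$ on $[0,1]^n$.
The principal vectors in $\Lambda_I$ form a uniformly random unitary basis, independent of the angles.
We have
\begin{equation}\label{eq:small}
\Pr(x_1\le s)=1-(1-s)^N\le Ns\qquad{\rm and}\qquad\Pr(x_2\le s\mid x_1)\le Ds .
\end{equation}
Both follow from the substitution $x_i\mapsto s+(1-s)x_i$. For the second, apply it only for
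$i\ge2$, and note that it increases $x_i-x_1$. Selberg's integral evaluates the moments of
$\Pi=x_1\cdots x_n$:
\[
\EE\,\Pi^s\,=\,\prod_{j=0}^{n-1}\frac{\Gamma(s+1+j/2)\,\Gamma((n+j+3)/2)}{\Gamma(1+j/2)\,\Gamma(s+(n+j+3)/2)} .
\]
In particular,
\begin{equation}\label{eq:selberg}
{\rm Var}(\log\Pi)=O(\log n)\qquad{\rm and}\qquad\EE\,\Pi^2=O(n^2)\,(\EE\,\Pi)^2 .
\end{equation}

Let $v_I\in\Lambda$ be the unit principal vector for $\phi_1$. The {\em normal} $\nu_I$ is the unit
tangent vector at $\Lambda$ with $\langle Y,\nu_I\rangle=Y(v_I,v_I)$. It is defined up to phase, and
$|\langle\nu_I,\nu_J\rangle|=|\langle v_I,v_J\rangle|^2$. In the principal basis of $\Lambda$, the
equation of $H_I$ is $\det({\rm diag}(\cos\phi)\,Y-{\rm diag}(\sin\phi))=0$. Taking a Schur complement,
we obtain a holomorphic local equation
\begin{equation}\label{eq:local}
F_I(Y)\,=\,\langle Y,\nu_I\rangle-\tan\phi_1+O\bigl(\|Y\|_F^2/\sqrt{x_2}\bigr)
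\qquad{\rm for}\ \|Y\|_F\le\sqrt{x_2}/2 .
\end{equation}

We set $t=n^6/m$ and $\tau=n^{2C_1}t$, for an absolute constant $C_1$ specified in Section \ref{sec6}.
The nearby hypersurfaces are indexed by
\[
\cN=\{I\in\cI: x_1^I\le t\}\ \subseteq\ \cN'=\{I\in\cI:x_1^I\le\tau\}.
\]
A quantity is {\em negligible} if it is at most $n^{O(1)}/\sqrt m$. No implied constant depends on
$C_0$, which is chosen last. Hence negligible quantities are smaller than any fixed power of $1/n$ that we need.

\begin{lemma}\label{lem:pairs}
With probability $1-o(1)$, we have $\cN'\subseteq\cI_0$ and $|\cN'|\le n^{O(1)}$, and all distinct
$I,J\in\cN'$ satisfy
\[
x_2^I\ge n^{-O(1)},\qquad\|v_I\|_\infty^2\le\epsilon,\qquad|\langle\nu_I,\nu_J\rangle|\le\epsilon,
\]
where $\epsilon$ is a constant multiple of $(\log n)/n$.
\end{lemma}

\begin{proof}
The claims on $\cN'$ follow from (\ref{eq:small}). Fix $I$, and let $v$ be the first principal
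vector in $\Lambda_I$. Replacing $\phi_1$ by $0$ turns $\Lambda$ into an orthogonal sum
$\CC v\oplus\Lambda'$. Here $\Lambda'$ is Lagrangian in the $(2n-2)$-dimensional space
$W=v^\perp\cap\ker\Omega(v,\cdot)$. On the event $x_1\le\tau$, this changes $\Lambda$ and $v_I$ negligibly.
Since $x_i-x_1\le x_i$, the measure induced on pairs $(v,\Lambda')$ by this event is at most $N\tau\varrho$
times the uniform probability measure. Here $\varrho$ is $x_2\cdots x_n$ divided by its mean under the latter measure.

Call $I$ {\em regular} if $x_2\ge n^{-C}$, $\varrho\le n^C$, and the $n$ coordinates of
$v\in\Lambda_I$ satisfy $n^{-C}\le|v_i|^2\le C(\log n)/n$. By (\ref{eq:small}), by (\ref{eq:selberg})
for $n-1$, and since $v$ is uniform on the sphere, a large constant $C$ makes the expected number of
irregular $I\in\cN'$ tend to zero. It remains to treat the inner products. At the cost of a factor
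$N\tau n^C$, we may assume that $\Lambda'$ is uniform given $v$.

Let $J\ne I$ and $\sigma=\sum_{i\in I\triangle J}|v_i|^2\ge n^{-C}$. Both the distance from $v$ to
$\Lambda_J$ and the norm of $\Omega(v,\cdot)$ on $\Lambda_J$ equal $\sqrt\sigma$. Hence the kernel
of this form on $\Lambda_J$ is a graph $\{z+\ell(z)v:z\in\Lambda''\}$, where $\Lambda''\subset W$ is
Lagrangian and $\|\ell\|^2\le1/\sigma$.

Suppose $x_1^J\le\tau$. Then $v_J$ is negligibly close to both $\Lambda_J$ and $\CC v\oplus\Lambda'$.
So it is negligibly close to some $z+\ell(z)v$, where $\sqrt\sigma/2\le\|z\|\le2$ and $z$ is negligibly
close to $\Lambda'$. Thus the pair $(\Lambda',\Lambda'')$ has $x_1\le n^{O(1)}/m$. By
(\ref{eq:small}), this event has probability at most $n^{O(1)}/m$.

Condition on that event, and let $C'$ be any constant. Outside probability $O(n^{-C'})$, the pair
$(\Lambda',\Lambda'')$ has $x_2\ge n^{-C'-2}$, and its first principal vector $z_1\in\Lambda''$,
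being uniform, has $|\ell(z_1)|^2=O(\log n/(\sigma n))$. In this case $z$ is negligibly close to a
multiple of $z_1$, so $|\langle v_I,v_J\rangle|^2=O(\log n/(\sigma n))$. By Hoeffding's inequality,
the fraction of sets $J$ with $\sigma<1/4$ is $e^{-\Omega(n/\log n)}$. The expected number of
violating pairs in $\cI_0$ with $I$ regular is therefore at most
\[
m^2\cdot N\tau n^C\cdot\frac{n^{O(1)}}m\cdot\bigl(O(n^{-C'})+e^{-\Omega(n/\log n)}\bigr).
\]
The first three factors do not depend on $C'$. So this is $o(1)$ for large $C'$.
\end{proof}

We shall use the following consequence twice. For any $r$ distinct elements of $\cN'$, the Gram
matrix of the normals has operator norm at most $1+r\epsilon$, and hence
\begin{equation}\label{eq:gersh}
\bigl\|\nu_{I_1}\nu_{I_1}^*+\cdots+\nu_{I_r}\nu_{I_r}^*\bigr\|\,\le\,1+r\epsilon .
\end{equation}

\section{Equidistribution of Normals}\label{sec5}

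Put $w=1/(mt)=n^{-6}$. The $n$ directions that rescale rows and columns are tangent to every $H_I$.
We show that the normals fill almost all of the other $D$ directions.

\begin{proposition}\label{prop:frame}
With probability $1-o(1)$ there is a set $\cX\subseteq\cN'$ with $|\cX|\le n$ such that the operator
$A=w\sum_{I\in\cN\setminus\cX}\nu_I\nu_I^*$ has the following properties:
\begin{enumerate}
\item[\rm(a)] $|\tr(A-\Id)|\le n$ and $\|A-\Id\|_F^2\le n\log^2n$;
\item[\rm(b)] at least $D-O(\log^2n)$ eigenvalues of $A$ are $\ge1/2$;
\item[\rm(c)] $\|(A-\Id)\nu_I\|=O(n^{-1/4})$ for all $I\in\cN'\setminus\cX$.
\end{enumerate}
\end{proposition}

The proof uses harmonic analysis on $X$, for which we refer to \cite[Chapters IV and V]{Hel}.
Write $\Hess f$ for the complex Hessian of a real function $f$, viewed as a Hermitian operator, and set
$\Box f=\tr\Hess f$. As on any compact K\"ahler manifold, $\EE\|\Hess f\|_F^2=\EE(\Box f)^2$.
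We have $L^2(X)=\bigoplus_\kappa V_\kappa$, where $\kappa$ runs over partitions with at most $n$
parts and $V_\kappa$ is irreducible of highest weight $2\kappa$. On $V_\kappa$, the operator $-\Box$
is the scalar $\lambda_\kappa=\sum_i\kappa_i(\kappa_i+n+1-i)\le|\kappa|(|\kappa|+n)$.
The spherical function $\Phi_\kappa(\Lambda,\Lambda')$ is a symmetric polynomial of degree $|\kappa|$
in the $x_i$, with value $1$ at $\Lambda=\Lambda'$. It satisfies
\begin{equation}\label{eq:schur}
\bigl\langle\Phi_\kappa(\cdot,\Lambda_I),\Phi_\kappa(\cdot,\Lambda_J)\bigr\rangle
\,=\,\Phi_\kappa(\Lambda_I,\Lambda_J)/\dim V_\kappa .
\end{equation}
Let $\alpha_\kappa\ge0$ be the average of $\Phi_\kappa(\Lambda_I,\Lambda_J)$ over all $I,J\subseteq[n]$.

\begin{lemma}\label{lem:spherical}
We have $\alpha_\kappa=0$ for $|\kappa|$ odd, $\alpha_\kappa=O(1/n)$ for $|\kappa|=2$,
$\alpha_\kappa\lambda_\kappa^2=O(1)$ for $4\le|\kappa|\le n^6$, and $\alpha_\kappa=O(2^{-n})$ for $|\kappa|>n^6$.
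\end{lemma}

\begin{proof}
Let $\Sigma_\Lambda$ be the reflection that is $+1$ on $\Lambda$ and $-1$ on $\Lambda^\perp$.
Write $\Delta_j$ for the $j$th leading principal minor, and
$\Delta_\kappa=\prod_j\Delta_j^{\kappa_j-\kappa_{j+1}}$. Evaluate the symmetric form
$\Omega(\Sigma_\Lambda\,\cdot\,,\cdot)$ on the isotropic frame $(e_j,e_j)/\sqrt2$, and apply $\Delta_\kappa$.
This function of $\Lambda$ is a highest weight vector in $V_\kappa$ with value $1$ at $\Lambda_{[n]}$.
Its average over the stabilizer of $\Lambda_{[n]}$ is $\Phi_\kappa(\cdot,\Lambda_{[n]})$. That group
acts by $(a,b)\mapsto(Ua,\bar Ub)$. Hence
\[
\alpha_\kappa=\EE\,\Delta_\kappa(Q),\qquad Q={\rm Re}(U^*EU),
\]
where $U$ is a random unitary matrix and $E$ is a diagonal matrix of random signs.
The symmetry $E\mapsto-E$ settles odd $|\kappa|$. By Khintchine's inequality, the entries of $Q$ have
$L^p$ norm $O(n^{-1/2})$ for each fixed $p$. So $\alpha_\kappa=O(n^{-|\kappa|/2})$ for $|\kappa|<12$,
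which settles that range.

The first column of $U^*EU$ is $(b,\sqrt{1-b^2}\,\omega)$, where $b=Q_{11}$ and $\omega$ is uniform
on the unit sphere of $\CC^{n-1}$. Outside an event of probability $O(n^{-24})$, all entries of $Q$
are at most $n^{-1/3}$ in absolute value, and all columns have norm at most $0.9$. Then
$|\Delta_j|\le\min(\sqrt j\,n^{-1/3},0.9)^j$ by Hadamard's inequality. Distinguishing whether $\kappa$
has at most $n^{1/3}$ parts, we get $\alpha_\kappa\le n^{-|\kappa|/6}+O(n^{-24})$.
This settles $12\le|\kappa|\le n^6$.

If $|\kappa|>n^6$ then $\kappa_1>n^5$. Hadamard's inequality always gives
$\Delta_j^2\le\|Qe_1\|^2=1-(1-b^2)\|{\rm Im}\,\omega\|^2$. The event $\|{\rm Im}\,\omega\|^2\le1/n$ has
probability at most $O(1/n)^{(n-1)/2}$. If $1-b^2\le n^{-2}$, then the first column of $U$ has squared norm at
most $n^{-2}$ on one of the two sign classes of $E$. For a class of size $j$, this has probability at most $n^{-j}$.
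Summing over classes gives $2^{1-n}(1+1/n)^n$. Hence $\alpha_\kappa\le O(2^{-n})+(1-n^{-3})^{\kappa_1/2}=O(2^{-n})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
We first realize $A$ as a Hessian. For $f=\sum_ih(x_i)$, put $\eta(x)=x+x(1-x)h'(x)$. In the principal
basis, $\Id+\Hess f$ multiplies the entry $Y_{ij}$ by
\begin{equation}\label{eq:divided}
\frac{\eta(x_i)-\eta(x_j)}{x_i-x_j},\qquad\text{which means $\eta'(x_i)$ if $i=j$.}
\end{equation}
To see this, use the chart centered at $\Lambda_I$, in which $\Lambda={\rm diag}(\tan\phi)$. There
the complex Hessian of $\tr g(YY^*)$ is diagonal, and its entries are the divided differences of $sg'(s)$ at
$s_i=\tan^2\phi_i$. Now compare $g=\log(1+s)+h(s/(1+s))$ with $g=\log(1+s)$.

We choose $\eta(x)=\min(x/t,1)$, with $h(x)=\log x$ for $x\ge t$. Then $h'$ is Lipschitz, and
$\log x\le h(x)\le\log t$ for $x\le t$. Call the resulting function $f_I$. By (\ref{eq:small}),
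$f_I-\log\Pi$ is negligible in $L^2$, so ${\rm Var}(f_I)=O(\log n)$. The operator
$\xi_I=\Id+\Hess f_I$ lies between $0$ and $\Id/t$, and it vanishes unless $x_1^I\le t$. Thus
$\EE(\tr\xi_I)^2\le N^3/t\le m$. Define
\[
\tilde A=\frac1m\sum_{I\in\cI_0}\xi_I\qquad{\rm and}\qquad\psi=\frac1{2^n}\sum_{I\subseteq[n]}f_I .
\]
By (\ref{eq:divided}) and Lemma \ref{lem:pairs}, with probability $1-o(1)$ the operator $\tilde A$ differs negligibly from
$w\sum_{I\in\cN}\nu_I\nu_I^*$. Its mean over $\cI_0$ is $\Id+\Hess\psi$. By independence, the trace and the Frobenius
norm of the deviation from this mean both have mean square at most $1$.

By (\ref{eq:schur}), the component of $\psi$ in $V_\kappa$ has $\alpha_\kappa$ times the squared norm
of that of $f_I$. Write $\psi={\rm const}+\psi_2+\psi_{\ge4}$ according to $|\kappa|$.
Lemma \ref{lem:spherical} gives
\begin{align*}
\EE(\Box\psi_2)^2&\le O(n)\,{\rm Var}(f_I)=O(n\log n),\\
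\EE(\Box\psi_{\ge4})^2&\le O(1)\,{\rm Var}(f_I)+O(2^{-n})\,\EE(\Box f_I)^2=O(\log n).
\end{align*}
So, with probability $1-o(1)$, the operator $\tilde A$ satisfies (a) with both bounds halved, and
$\tilde A=\Id+\Hess\psi_2+A_0$ with $\|A_0\|_F\le\log n$.

We next compute $\psi_2$. Put $c_i=1-2x_i$, $q_1=\sum c_i$ and $q_2=\sum c_i^2$. Summing
(\ref{eq:divided}) and using the product rule, we find
$\Box q_2=2N-(2n+3)q_2-q_1^2$ and $\Box q_1^2=2n-2q_2-(2n+2)q_1^2$. Hence, up to additive constants,
\[
\Phi_{(2)}=(1+o(1))\,n^{-2}(q_1^2+2q_2)\qquad{\rm and}\qquad\Phi_{(1,1)}=(1+o(1))\,n^{-2}(q_1^2-q_2).
\]
Let $\EE_s$ be expectation for the density proportional to $\Pi^s\prod|c_i-c_j|$. Integrate by parts
along the vector fields $\sum(1-c_i^2)\partial_i$, $\,q_1\sum(1-c_i^2)\partial_i$ and
$\sum c_i(1-c_i^2)\partial_i$. For fixed $n$ and $s\to0$, this gives $\EE_sq_1=O(s)$ and
\[
(n+1+s)\,\EE_sq_1^2+\EE_sq_2=n+O(s^2),\qquad
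\tfrac12\EE_sq_1^2+(n+\tfrac32+s)\,\EE_sq_2=N+O(s^2).
\]
Differentiating at $s=0$, we see that the covariances of $\log\Pi$ with $q_1^2+2q_2$ and $q_1^2-q_2$
are $-n/(n+2)$ and $D/(n+\frac12)^2$. Since $\dim V_\kappa=O(n^4)$ for $|\kappa|=2$, the degree two
part of $f_I$ is $\beta_1q_1^2-\beta_2q_2+{\rm const}$, where $\beta_1,\beta_2=O(1)$ and $\beta_2\ge0$.

The $2\times2$ block of $\Sigma_\Lambda$ on the coordinates $(a_i,b_i)$ is Hermitian and traceless.
Let $(r_i,s_i)$ be its first row. We have $q_1=\frac12\tr(\Sigma_\Lambda\Sigma_{\Lambda_I})$ and
$q_2=\frac n2+\frac14\tr((\Sigma_\Lambda\Sigma_{\Lambda_I})^2)$. Averaging over $I$ gives
\[
\psi_2\,=\,(\beta_1-\beta_2/2)\sum_ir_i^2+(\beta_2/2)\sum_i|s_i|^2+{\rm const}.
\]
Apply the rule $\Hess(g^2)=2\,\partial g\otimes\bar\partial g+2g\Hess g$ to $g=r_i,\,{\rm Re}\,s_i,\,{\rm Im}\,s_i$.
We get $\Hess\psi_2=A_1+A_2+A_3$. Here $A_1$ collects the first terms for the $r_i$, so it has
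rank at most $n$. Next, $A_2$ collects those for the $s_i$, so it is positive semidefinite. The rest is $A_3$.
In the chart at $\Lambda$, the reflection equals
\[
\begin{bmatrix}\Id-2Y^*Y&2Y^*\\2Y&-\Id+2YY^*\end{bmatrix}+O(\|Y\|^3).
\]
The quadratic term has trace norm $4\|Y\|_F^2$. Hence $\|A_3\|=O(\max_i(|r_i|+|s_i|))$. This is
$O(n^{-1/3})$ with probability $1-o(1)$, by concentration of measure on ${\rm Sp}(n)$, since $r_i$ and $s_i$
are $O(1)$-Lipschitz with mean zero. Both $A_1$ and $A_2$ factor, with bounded norm, through the map that
sends $Y$ to the $n$ coordinate blocks of the term linear in $Y$. For $Y=\nu_I$ that term is, up to phase, $2v'v_I^*$, where
$v_I=(a,b)$ and $v'=(-\bar b,\bar a)$. So $\|A_1\nu_I\|$ and $\|A_2\nu_I\|$ are
$O(\|v_I\|_\infty)=O(\sqrt\epsilon)$.

Let $\cX=\{I\in\cN':\|A_0\nu_I\|>n^{-1/4}\}$. If $\cX$ contains $r\le1/\epsilon$ elements, then
(\ref{eq:gersh}) gives $rn^{-1/2}\le2\log^2n$. Hence $|\cX|\le2\sqrt n\log^2n$. Thus $A-\tilde A$
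has trace norm $O(n^{-5})$, and (a) and (c) follow. On the kernel of $A_1$ we have
$A\ge(1-o(1))\Id+A_0$ as quadratic forms. Since $A_0$ has at most $16\log^2n$ eigenvalues below $-1/4$,
we obtain (b).
\end{proof}

\section{Volume Computations}\label{sec6}

Fix $(\cI,\Lambda)$ satisfying the conclusions of Lemma \ref{lem:pairs} and Proposition \ref{prop:frame}.
Let $k$ be the number of eigenvalues of $A$ that are $\ge1/2$. For a tuple $S=(I_1,\ldots,I_k)$, let
$\Gram(S)$ be the Gram matrix of its normals. We now find many tuples that make a nearly maximal
contribution to (\ref{eq:nbc}).

\begin{lemma}\label{lem:sample}
There are a set $\mathcal S\subseteq\cN^k$ and an integer $l_0=k-O(n\log^4n)$ such that:
\begin{enumerate}
\item[\rm(i)] $\sum_{S\in\mathcal S}\det\Gram(S)\ge k!\,w^{-k}e^{-O(n\log^2n)}$;
\item[\rm(ii)] $\Gram(S)\ge n^{-8}\,\Id$ for all $S\in\mathcal S$;
\item[\rm(iii)] if $S\in\mathcal S$, and $J\in\cN'\setminus\cX$ is not among $I_1,\ldots,I_{l_0}$, then $\nu_J$
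has distance at least $1/n$ from the span of $\nu_{I_1},\ldots,\nu_{I_{l_0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(\lambda)=\lambda^{-1/2}$ for $\lambda\ge1/2$, and $g(\lambda)=0$ otherwise. Let $V\simeq\CC^k$ be the
image of $g(A)$, and put $z_I=g(A)\nu_I$ for $I\in\cN'\setminus\cX$. Sums over $I$ in this proof range over
$\cN\setminus\cX$, so $w\sum_Iz_Iz_I^*=\Id_V$. Since $|g(\lambda)-1|\le2|\lambda-1|$, property (c) gives
$\langle z_I,z_J\rangle=\delta_{IJ}+O(n^{-1/4})$. We also have
\begin{equation}\label{eq:fourth}
w\sum_I|\langle z,z_I\rangle|^4\,\le\,7\epsilon\,\|z\|^4\qquad\text{for all }z\in V.
\end{equation}
Indeed, let $\|z\|=1$, so that $\|g(A)z\|^2\le2$. The terms with $|\langle z,z_I\rangle|^2\le6\epsilon$
contribute at most $6\epsilon$. If there are $r$ other terms, then their values $|\langle z,z_I\rangle|^2$ sum to at most
$2(1+r\epsilon)$, by (\ref{eq:gersh}). Hence $r\epsilon\le1/2$, and these terms contribute at most $9w$.

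We draw $S$ by the sequential algorithm for projection DPPs \cite{HKPV}. After $l$ steps, let $P$ be
the projection of $V$ onto the orthogonal complement of $z_{I_1},\ldots,z_{I_l}$, and let $r=k-l$.
Choose $I_{l+1}=I$ with probability $w\|Pz_I\|^2/r$. The probability of $S$ is then
\[
\frac{w^k}{k!}\,|\det(z_{I_1},\ldots,z_{I_k})|^2\ \le\ \frac{w^k}{k!}\cdot\frac{\det\Gram(S)}{\det(A|_V)} .
\]
Since $\log\lambda\ge(\lambda-1)-(\lambda-1)^2$ for $\lambda\ge1/2$, property (a) gives
$\det(A|_V)\ge e^{-O(n\log^2n)}$. So it suffices to show that (ii) and (iii) hold with probability $1-o(1)$.

The squared distance of $z_{I_k}$ from the span of the others is below $n^{-5}$ with probability at
most $n^{-5}\tr A=O(n^{-3})$. By symmetry, the same holds for each $z_{I_l}$. So, with probability
$1-o(1)$, the inverse Gram matrix of these vectors has trace at most $n^7$. As $\|g(A)\|^2\le2$, this implies (ii).

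For (iii), we follow the numbers $G_{JK}=\frac kr\langle Pz_J,z_K\rangle$ for $J,K\in\cN'\setminus\cX$.
The index $I$ is chosen with probability $wG_{II}/k$, and then $G_{JK}$ becomes
$\frac r{r-1}(G_{JK}-W)$, where $W=G_{JI}G_{IK}/G_{II}$. Since $\EE W=G_{JK}/r$, the increment is
$\frac r{r-1}(\EE W-W)$. Let $\gamma=\gamma_0/\log n$ and $r_0=\lceil C_2n\log^4n\rceil$. We stop when
$r=r_0$, or earlier if $|G_{JK}-\delta_{JK}|>\gamma$ for some $J,K$ not yet chosen.

Fix $J,K$. As long as neither is chosen, we may replace $W$ by $W'=W\cdot1_{I\ne J,K}$. This changes
$\EE W$ by $O(w/k)$ per step, and by $O(w)$ in total. We have $|W'|\le2\gamma^2$. The vector
$\frac krPz_J$ has squared norm at most $2k/r$, so (\ref{eq:fourth}) and the Cauchy--Schwarz inequality give
\[
\EE|W'|^2\,\le\,\frac{2w}k\sum_I|G_{JI}|^2|G_{IK}|^2\,=\,O(\epsilon k/r^2).
\]
The sum of these variances over $r>r_0$ is $O(\epsilon k/r_0)=O(1/(C_2\log^3n))$.

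Freedman's inequality \cite{Fre} concerns a real martingale with increments bounded by $b$ and total
conditional variance at most $v$. It bounds the probability of ever moving by $s$ by $2\exp(-s^2/(2v+2bs))$.
We apply it to real and imaginary parts, with $s=\gamma/4$. The pair $J,K$ thus causes an early stop with
probability at most $4n^{-\Omega(\min(C_2\gamma_0^2,\,1/\gamma_0))}$. Choose $\gamma_0$ small and then $C_2$ large.
A union bound over the $n^{O(1)}$ pairs shows that an early stop has probability $o(1)$. If there is none, then
after $l_0=k-r_0$ steps each unchosen $J$ has $\|Pz_J\|^2\ge r_0/(2k)$. This implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Theta$ be the matrix whose graph is $\Lambda$. By (\ref{eq:small}) for $I=\emptyset$, we have
$\|\Theta\|\le n^2$ with probability $1-o(1)$. By equivariance, each principal $2\times2$ submatrix of $\Theta$ has
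the law of the case $n=2$, which has bounded density. So, with probability $1-o(1)$, all entries and all
principal $2\times2$ minors are at least $n^{-O(1)}$ in absolute value. Then the same is true on a ball of radius
$n^{-O(1)}$ around $\Lambda$, and $\zeta$, $d\zeta$, $(d\zeta)^{-1}$ are bounded there by $n^{O(1)}$.

Call $\Lambda$ {\em good} if this holds, along with the conclusions of Lemma \ref{lem:pairs} and
Proposition~\ref{prop:frame}. With probability $1-o(1)$, the family $\cI$ is such that at least half of
$X$ is good. Fix such a family. There is a set $\mathcal G$ of good points, of relative volume at least
$1/(2N)$, on which $k$ is constant. By~(b), we have $k\ge D-O(\log^2n)$, and so $N-k\le2n$.

\smallskip\noindent{\em From tuples to vertices.}
Let $\Lambda\in\mathcal G$ and $S\in\mathcal S(\Lambda)$. Write $\nu_S$ for the linear map
$Y\mapsto(\langle Y,\nu_{I_l}\rangle)_l$. Choose $B$ of size $N-k$ so as to maximize
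$|\det(d\zeta_B|_{\ker\nu_S})|$. By Cramer's rule, on $\ker\nu_S$ each $d\zeta_j$ is a combination of the
$d\zeta_B$ with coefficients of modulus at most $1$. Hence $d\zeta_B|_{\ker\nu_S}$ has an inverse of norm
$n^{O(1)}$. Together with (ii), this shows that $T=(\nu_S,d\zeta_B)$ satisfies
\begin{equation}\label{eq:T}
\|T^{-1}\|\le n^{O(1)}\qquad{\rm and}\qquad|\det T|^2\ge n^{-O(n)}\det\Gram(S).
\end{equation}
These exponents do not depend on $\tau$. By (\ref{eq:local}), the map $(F_{I_1},\ldots,F_{I_k},\zeta_B)$
has derivative $T$ at $\Lambda$. It has second derivatives $n^{O(1)}$, and is injective, on a ball of radius $n^{-O(1)}$.
By the inverse function theorem, it takes the value $(0,\zeta_B(\Lambda))$ at a point $y$ within distance
$n^{C_1}\sqrt t$ of $\Lambda$. The constant $C_1$ depends only on the bound for $\|T^{-1}\|$, and this is how we choose it.
The point $y$ is a vertex over $(B,c)$, where $c=\zeta_B(\Lambda)$.

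Each $J\in\cI$ with $y\in H_J$ lies in $\cN'$, and $dF_J(y)$ is negligibly close to $\langle\cdot,\nu_J\rangle$.
By (ii) and (iii), the flat $\cl(I_1,\ldots,I_l)$ of $M_y$ has at most $l+|\cX|$ elements for $l\le l_0$.
For $l>l_0$ it has at most $|\cN'|\le n^{O(1)}$ elements. Therefore
\[
\prod_{l=1}^k|\cl(I_1,\ldots,I_l)|\,\le\,k!\binom{k+n}n\,n^{O(k-l_0)}\,=\,k!\,e^{O(n\log^5n)} .
\]
By (\ref{eq:nbc}) and Proposition \ref{prop:vertex}, for each $B$ and almost every $c$, the number of
pairs $(y,S)$ that arise in this way is at most
\begin{equation}\label{eq:pairs}
k!\,e^{O(n\log^5n)}\crit(\cI).
\end{equation}

\smallskip\noindent{\em Integration.}
We estimate $\mathcal J=\int_{\mathcal G}\sum_{S\in\mathcal S(\Lambda)}|\det T|^2\,d{\rm vol}$ in two ways.
First, (i) and (\ref{eq:T}) give
\[
\mathcal J\,\ge\,\frac{\pi^N\deg X}{N!}\,k!\,w^{-k}\,e^{-O(n\log^2n)} .
\]
Second, for fixed $S$ and $B$, the coarea formula lets us integrate $|\det(\nu_S|_{\ker d\zeta_B})|^2$
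along each fiber $\zeta_B=c$, and then integrate over $c$. Consider the points of one fiber that give the same vertex
$y$. They are negligibly close to each other. Form $F=(F_{I_1},\ldots,F_{I_k})$ in the chart of one of
them. This map is injective on these points. Since $x_2\ge n^{-O(1)}$, the normals vary negligibly among them, up to phase.
So the integrand is $1+o(1)$ times the real Jacobian of $F$ on the fiber. Each of the points is within distance
$\arcsin\sqrt t$ of $H_{I_l}$, whence $|F_{I_l}|\le(1+\delta)\sqrt t$ with $\delta$ negligible.
The pair $(y,S)$ therefore contributes at most $2(\pi t)^k$.

There are $n^{O(n)}$ choices of $B$, and $c$ ranges over a set of volume $n^{O(n)}$. By (\ref{eq:pairs}),
\[
\mathcal J\,\le\,(\pi t)^k\,k!\,e^{O(n\log^5n)}\crit(\cI).
\]
Since $wt=1/m$ and $m^k\ge m^De^{-O(n\log^2n)}$, the two estimates give
\[
\crit(\cI)\,\ge\,m^D\,\frac{\deg X}{N!}\,e^{-O(n\log^5n)} .
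\]
In view of (\ref{eq:deg}) and Proposition \ref{prop:upper}, this proves (\ref{eq:main}).

\smallskip\noindent{\em The ML degree.}
The sequence $\beta(r)=e^{3/2}2^{r-1}/r$ is nondecreasing and exceeds $1$. By Proposition \ref{prop:upper}, we have
$2^{r-1}\mu_r\le\crit_r\le\beta(r)^{\binom r2}(r+1)^{O(r)}$. So the terms of (\ref{eq:FSZ}) with $|\pi|\ge2$
sum to at most $\beta(n-1)^Dn^{O(n)}$. By (\ref{eq:main}), this is $e^{-\Omega(n^2)}\crit_n$.
The remaining term is $2^{n-1}\mu_n$, which completes the proof.
\end{proof}

Theorem \ref{thm:main} stops short of an asymptotic equivalent for $\mu_n$, and it does not give the
exact values of $\mu_4$ or $\mu_5$. The main loss occurs in the last $O(n\log^4n)$ steps of
Lemma \ref{lem:sample}, where we do not rule out concurrent hypersurfaces. We do not know whether the error in
(\ref{eq:main}) can be reduced to $e^{O(n)}$, or how many of the critical points can be positive definite.

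\end{document}
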